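\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\vk}{\varkappa}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bb}[1]{\langle #1\rangle}
\newcommand{\tl}[1]{\tilde{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}

\title{Reduction of mechanical systems with symmetry\\ by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a fixed value of the momentum, a natural mechanical system with a one-parameter symmetry group reduces to a system whose gyroscopic forces are given by the curvature of a connection. A short self-contained proof of this theorem is presented. Completing a square in the Lagrangian leads to one identity, valid along arbitrary curves, which contains both the conservation of momentum and the reduced equations. The same device describes the motions of fixed energy as curves of prescribed curvature. For a rigid body with a fixed point, the density of the gyroscopic form on the Poisson sphere is obtained as the divergence of an explicit vector field in $\bR^3$.
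\end{abstract}

\section{Introduction}

Routh's elimination of a cyclic coordinate is a local procedure, and the Lagrangians it produces need not fit together into a global one \cite{Kh77}. The main theorem of M.P.\,Kharlamov's paper \cite[Theorem~5]{Kh79} gives the global answer. The reduced system is a mechanical system on the space of orbits, with Smale's amended potential \cite{Smale} and with gyroscopic forces proportional to a curvature form.

The usual proofs first establish that the momentum is conserved and then work on its level set. In \cite{Kh79}, as in cotangent bundle reduction \cite{AM,Kummer,LCV}, this level is shifted to the zero level, the symplectic form is pushed down to a quotient, and the resulting form is identified. The Lagrangian proofs reduce a variational principle \cite{MS,MRS}, construct frames tangent to the level \cite{CM}, or substitute for the cyclic velocity in each chart and compare the local Routh functions \cite{AKN,Kh76}. All these steps can be omitted if one differentiates before restricting to the level. We complete a square in the Lagrangian, on the whole tangent bundle, and apply the Euler--Lagrange operator term by term. The vertical part of the result is the conservation law, and the horizontal part is the reduced equation.

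The ingredients are classical. The splitting of the kinetic energy and the subtraction of the connection form from the Lagrangian are as in Marsden, Ratiu and Scheurle \cite{MS,MRS}, whose work is the closest to ours. Discarding a square is the device used by Birkhoff for the energy integral \cite{Birkhoff}; see also \cite{AKN}. What we offer is the proof obtained by combining them away from the momentum level. It is contained in Sections~2 and~3. The last two sections recover the other principal results of \cite{Kh79}.

\section{Systems with gyroscopic forces}

We keep the definitions of \cite{Kh79}; everything is assumed smooth. A \textbf{system with gyroscopic forces} $(M,m,V,\vk)$ consists of a manifold $M$ carrying a Riemannian metric $m=\bb{\,,}$, a function $V$ and a closed 2-form $\vk$. When $\vk=0$, the system is called \textbf{natural} and is written $(M,m,V)$.

Let $p_M:T(M)\to M$ be the projection. Functions and 1-forms on $M$ will also be regarded as functions on $T(M)$, respectively constant and linear on the fibers. Put
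\[
K(w)=\tfrac12\bb{w,w},\quad H=K+V,\quad L=K-V,\quad
\theta_w(Y)=\bb{w,Tp_M(Y)},\quad \sigma=\rmd\theta .
\]
The \textbf{dynamical field} $X$ of the system is defined on $T(M)$ by
\begin{equation}\label{eq:X}
\rmi_X(\sigma+p_M^*\vk)=-\rmd H,
\end{equation}
and the projections to $M$ of its integral curves are the \textbf{motions}.

The \textbf{Lagrangian derivative} of a function $F$ on $T(M)$ along a curve $x(t)$ in $M$ is the covector
\[
[F]_x=\Bigl(\frac{d}{dt}\frac{\partial F}{\partial\dot q^i}-\frac{\partial F}{\partial q^i}\Bigr)\rmd q^i\in T^*_{x(t)}(M).
\]
It is linear in $F$. It does not depend on the chart, since the first variation of $\int F\,dt$ is $-\int[F]_x(\delta x)\,dt$. We recall why \eqref{eq:X} amounts to Lagrange's equations.

\begin{propos}\label{prop:lagr}
Equation \eqref{eq:X} has a unique solution $X$. Its integral curves are the velocity curves $\dot x(t)$ of the solutions of
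\begin{equation}\label{eq:lagr}
[L]_x+\rmi_{\dot x}\vk=0.
\end{equation}
\end{propos}

\begin{proof}
The functions $q^i$ and $\pi_i=\partial L/\partial\dot q^i$ are local coordinates on $T(M)$, because $m$ is non-degenerate. We have $\theta=\pi_i\,\rmd q^i$ and $H=\pi_i\dot q^i-L$, so that
\[
\rmi_X\sigma+\rmd H=(\dot q^i-Xq^i)\,\rmd\pi_i+\Bigl(X\pi_i-\frac{\partial L(q,\dot q)}{\partial q^i}\Bigr)\rmd q^i .
\]
The form $\rmi_Xp_M^*\vk$ involves only the $\rmd q^i$. Hence the coefficients of $\rmd\pi_i$ in \eqref{eq:X} give $Xq^i=\dot q^i$. The coefficients of $\rmd q^i$ then determine $X\pi_i$ and give \eqref{eq:lagr}.
\end{proof}

Three rules of differentiation will be used.

\begin{lemma}\label{lem:rules}
Let $x(t)$ be any curve in $M$.

{\rm(a)} If $p:M\to\tl M$ is a submersion and $F$ is a function on $T(\tl M)$, then $[F\circ Tp]_x=p^*[F]_{p\circ x}$.

{\rm(b)} If $\alpha$ is a $1$-form on $M$, then $[\alpha]_x=\rmi_{\dot x}\rmd\alpha$.

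{\rm(c)} If $c$ is a function on $M$ and $f$ is a function on $T(M)$, then at each instant when $f(\dot x)=0$
\[
\bigl[\tfrac12cf^2\bigr]_x=c\,\frac{df(\dot x)}{dt}\,\frac{\partial f}{\partial\dot q^i}\,\rmd q^i .
\]
\end{lemma}

\begin{proof}
Rule (a) is immediate in coordinates in which $p$ forgets some of the $q^i$. In (b), both sides have the components $(\partial_j\alpha_i-\partial_i\alpha_j)\dot q^j$. In (c), every other term given by the product rule contains the factor $f$.
\end{proof}

\section{Reduction by a one-parameter group}

Consider a natural system $(M,m,V)$ and a one-parameter group $G=\{g^s\}$ of isometries of $m$ preserving $V$. Assume that $p:M\to\tl M=M/G$ is a principal $G$-bundle. The generator $v$ of the group then spans the kernel of $Tp$ and has no zeros. Put
\[
N=\bb{v,v},\qquad J(w)=\bb{v,w},\qquad \mh=J/N .
\]
The function $J$ is the \textbf{momentum}. The 1-form $\mh$ is the \textbf{connection form}; it is $G$-invariant, and $\mh(v)=1$. By Cartan's formula $\rmi_v\rmd\mh=0$, so the invariant form $\rmd\mh$ comes from the base:
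\begin{equation}\label{eq:curv}
\rmd\mh=p^*\tl\mg .
\end{equation}
The \textbf{curvature form} $\tl\mg$ is closed because $p^*$ is injective.

The \textbf{reduced metric} $\tl m$ on $\tl M$ is the one for which $Tp$ is an isometry on each hyperplane $v^\perp$. For $k\in\bR$, the \textbf{amended potential} $\tl V_k$ is given by $\tl V_k\circ p=V+k^2/(2N)$. Both are well defined by $G$-invariance. Let $\tl K$ be the kinetic energy of $\tl m$ and $\tl L_k=\tl K-\tl V_k$. The component of a vector $w$ along $v$ is $\mh(w)v$, so Pythagoras' theorem gives
\begin{equation}\label{eq:pyth}
K=\tl K\circ Tp+\frac{J^2}{2N}.
\end{equation}

Finally, let $\rho_k$ be the restriction of $Tp$ to the level $J_k=J^{-1}(k)$. This level meets each tangent space in a translate of $v^\perp$, so $\rho_k$ maps $J_k$ onto $T(\tl M)$.

\begin{theorem}[{\cite[Theorem~5]{Kh79}}]\label{th:main}
For every $k\in\bR$, the dynamical field $X$ of $(M,m,V)$ is tangent to $J_k$, and there is a unique vector field $\tl X_k$ on $T(\tl M)$ such that
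\begin{equation}\label{eq:related}
T\rho_k\circ X=\tl X_k\circ\rho_k\qquad\text{on }J_k .
\end{equation}
It is the dynamical field of the system with gyroscopic forces
\begin{equation}\label{eq:red}
(\tl M,\tl m,\tl V_k,k\,\tl\mg).
\end{equation}
\end{theorem}

\begin{proof}
Substituting $J^2=(J-k)^2+2kJ-k^2$ in \eqref{eq:pyth}, we get, on all of $T(M)$ and for any constant $k$,
\begin{equation}\label{eq:square}
L=\tl L_k\circ Tp+k\,\mh+\frac{(J-k)^2}{2N}.
\end{equation}
Let $x(t)$ be an arbitrary curve in $M$ and $\tl x=p\circ x$. Fix an instant, and let $k$ be the value of $J(\dot x)$ at that instant. Apply the three rules of Lemma~\ref{lem:rules} to the three terms of \eqref{eq:square}. In view of \eqref{eq:curv}, at the chosen instant
\begin{equation}\label{eq:key}
[L]_x=p^*\Bigl([\tl L_k]_{\tl x}+\rmi_{\dot{\tl x}}(k\,\tl\mg)\Bigr)+\frac{dJ(\dot x)}{dt}\,\mh .
\end{equation}
The first summand annihilates $v$, while $\mh(v)=1$. Since $p^*$ is injective, $[L]_x$ vanishes if and only if both $dJ(\dot x)/dt$ and the expression in parentheses vanish. By Proposition~\ref{prop:lagr}, this means that
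\begin{equation}\label{eq:iff}
x\text{ is a motion}\quad\Longleftrightarrow\quad
J(\dot x)\text{ is a constant }k\text{ and }\tl x\text{ is a motion of \eqref{eq:red}}.
\end{equation}
Thus an integral curve of $X$ that starts in $J_k$ stays there, and $\rho_k$ carries it to an integral curve of the dynamical field of \eqref{eq:red}. This is \eqref{eq:related}. Uniqueness holds because $\rho_k$ is onto.
\end{proof}

\begin{corol}[{\cite[Corollary~3]{Kh79}}]\label{cor:lift}
The field $\tl X_k$ is a second-order equation. The motions of \eqref{eq:red} are exactly the projections of the motions of $(M,m,V)$ with momentum $k$.
\end{corol}

\begin{proof}
The first assertion is part of Proposition~\ref{prop:lagr}. By \eqref{eq:iff}, it remains to lift a given curve $\tl x(t)$, on its whole interval of definition, to a curve of momentum $k$. A bundle over an interval has a section, so $\tl x$ has some lift $y(t)$. For $x(t)=g^{s(t)}y(t)$ we have $J(\dot x)=J(\dot y)+N(y)\dot s$, and it suffices to take $s=\int\bigl(k-J(\dot y)\bigr)N(y)^{-1}dt$.
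\end{proof}

The reduction of the symplectic form played no part in the proof, but it is easily read off as well. Polarizing \eqref{eq:pyth} gives the familiar relation $\theta=(Tp)^*\tl\theta+J\,p_M^*\mh$, where $\tl\theta$ corresponds to $\tl m$. From this and \eqref{eq:pyth},
\[
\sigma|_{J_k}=\rho_k^*\bigl(\rmd\tl\theta+k\,p_{\tl M}^*\tl\mg\bigr),\qquad H|_{J_k}=(\tl K+\tl V_k)\circ\rho_k .
\]
So the symplectic form and the Hamiltonian that define $\tl X_k$ are those induced by $\sigma$ and $H$, which is Theorem~4 of \cite{Kh79}.

\section{Motions of fixed energy}

Return to a general system $(M,m,V,\vk)$ and fix $h\in\bR$. The open set $M_h=\{V<h\}$ carries the metric $m_h=2(h-V)m$. Birkhoff's square \cite{Birkhoff} leads to the following form of the Maupertuis principle, whether or not $\vk$ is exact.

\begin{theorem}[{\cite[Theorem~2]{Kh79}}]\label{th:maup}
Let $\bar x(\tau)$ be a curve in $M_h$ parameterized by the arclength of $m_h$, and let $u=d\bar x/d\tau$. An increasing change of the parameter turns $\bar x$ into a motion of energy $h$ if and only if
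\begin{equation}\label{eq:maup}
m_h\Bigl(\frac{Du}{d\tau},\,\cdot\,\Bigr)=-\rmi_u\vk,
\end{equation}
where $D$ is the covariant derivative of $m_h$.
\end{theorem}

\begin{proof}
For increasing $\tau(t)$, the curve $x(t)=\bar x(\tau(t))$ has energy $h$ exactly when $\dot\tau=2(h-V)$. Choose $t$ in this way. On non-zero vectors put $\ell(w)=\sqrt{m_h(w,w)}$, so that $\ell=2\sqrt{(h-V)K}$. Then
\[
L+h=\ell+\bigl(\sqrt K-\sqrt{h-V}\,\bigr)^2,\qquad
\tfrac12\ell^2+\tfrac12=\ell+\tfrac12(\ell-1)^2 .
\]
The expressions in parentheses vanish identically along $x$ and $\bar x$ respectively. Rule~(c), which is local, gives $[L]_x=[\ell]_x$ and $[\ell]_{\bar x}=[\frac12\ell^2]_{\bar x}$. The last covector is the standard expression for $m_h(Du/d\tau,\cdot\,)$. Since $\ell$ is positively homogeneous of degree one, $[\ell]_x=\dot\tau\,[\ell]_{\bar x}$. Also $\rmi_{\dot x}\vk=\dot\tau\,\rmi_u\vk$. Thus \eqref{eq:lagr} is \eqref{eq:maup} multiplied by $\dot\tau>0$.
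\end{proof}

\section{Rigid body with a fixed point}

Let $M=SO(3)$. A tangent vector $\dot Q$ at $Q$ is described by its \textbf{angular velocity} $\omega\in\bR^3$, defined by $Q^{-1}\dot Q\,z=\omega\times z$ for all $z\in\bR^3$. The kinetic energy is $K=\frac12I\omega\cdot\omega$, where $I=\operatorname{diag}(I_1,I_2,I_3)$ is the positive definite inertia operator. The group $G$ acts on the left by rotations about a fixed unit vector $n$, and the quotient map is
\[
p:SO(3)\to S^2,\qquad p(Q)=Q^{-1}n=\nu=(\alpha_1,\alpha_2,\alpha_3).
\]
An invariant potential has the form $V=\tl V(\nu)$. Differentiation of $Q\nu=n$ shows that $Tp$ is given by $\dot\nu=\nu\times\omega$. The generator $v$ has angular velocity $\nu$, whence
\[
J=I\nu\cdot\omega,\qquad N=I\nu\cdot\nu,\qquad \mh=a(\nu)\cdot\omega,\qquad a(\nu)=\frac{I\nu}{I\nu\cdot\nu}.
\]
The last formula defines a vector field $a$ on all of $\bR^3\setminus\{0\}$. Let $o(\xi,\eta)=\nu\cdot(\xi\times\eta)$ be the area form of $S^2$.

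The explicit expressions below are those of \cite{Kh79}. We reach the gyroscopic form through a divergence, which enters in a similar way in Yehia's formula for gyroscopic torques \cite{Yehia}.

\begin{propos}\label{prop:body}
The reduced system of the rigid body is $(S^2,\tl m,\tl V_k,k\,\tl\mg)$, where
\[
\tl m(\dot\nu,\dot\nu)=I_1I_2I_3\,\frac{I^{-1}\dot\nu\cdot\dot\nu}{I\nu\cdot\nu},\qquad
\tl V_k=\tl V+\frac{k^2}{2\,I\nu\cdot\nu},\qquad
\tl\mg=(\dv a)\,o,
\]
\begin{equation}\label{eq:div}
\dv a=\frac{(I_2+I_3-I_1)I_1\alpha_1^2+(I_3+I_1-I_2)I_2\alpha_2^2+(I_1+I_2-I_3)I_3\alpha_3^2}{(I_1\alpha_1^2+I_2\alpha_2^2+I_3\alpha_3^2)^2}.
\end{equation}
\end{propos}

\begin{proof}
The formula for $\tl V_k$ is its definition. By \eqref{eq:pyth},
\[
N\,\tl m(\dot\nu,\dot\nu)=(I\nu\cdot\nu)(I\omega\cdot\omega)-(I\nu\cdot\omega)^2=|I^{1/2}\nu\times I^{1/2}\omega|^2 ,
\]
and $I^{1/2}\nu\times I^{1/2}\omega=\sqrt{\det I}\;I^{-1/2}\dot\nu$. This gives $\tl m$.

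Fix $Q$ and complete $\nu=p(Q)$ to a positive orthonormal basis $\xi,\eta,\nu$. Let $E_\xi,E_\eta$ be the left invariant fields with angular velocities $\xi,\eta$. Their bracket has angular velocity $\xi\times\eta$. At $Q$ they project to $\nu\times\xi=\eta$ and $\nu\times\eta=-\xi$. Writing $\partial$ for directional derivatives in $\bR^3$, we obtain
\[
\begin{aligned}
\tl\mg(\xi,\eta)=\tl\mg(\eta,-\xi)=\rmd\mh(E_\xi,E_\eta)
&=E_\xi(a\cdot\eta)-E_\eta(a\cdot\xi)-a\cdot(\xi\times\eta)\\
&=\eta\cdot\partial_\eta a+\xi\cdot\partial_\xi a-\nu\cdot a .
\end{aligned}
\]
The field $a$ is homogeneous of degree $-1$, so $-a=\partial_\nu a$, and the last sum is $\dv a$. Since $o(\xi,\eta)=1$, this proves the formula for $\tl\mg$. Finally, $\dv a=(\tr I)/N-2|I\nu|^2/N^2$, which is \eqref{eq:div}.
\end{proof}

If the moments of inertia satisfy the strict triangle inequalities, as they do for every non-planar body, the function \eqref{eq:div} is everywhere positive. By Theorem~\ref{th:maup}, for $k\ne0$ a reduced trajectory of energy $h$ then has nowhere vanishing geodesic curvature in the metric $2(h-\tl V_k)\tl m$. Seen from outside the sphere, it bends to the right for $k>0$ and to the left for $k<0$.

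\end{document}
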